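\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\mN}{\mathsf{N}}
\newcommand{\mZ}{\mathsf{Z}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\Cl}{\mathrm{C}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\NSa}{\mathrm{NS\text{-}1}}
\newcommand{\SIa}{\mathrm{SI\text{-}1}}
\newcommand{\tR}{\mathrm{R}}

\title{A Short Proof of Virtual Signaling of CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-signaling (NS) assistance can greatly increase the capacity of a channel with non-causal channel state information at the transmitter (CSIT). Yao and Jafar showed that under such assistance, revealing the state $S$ to the receiver does not change the optimal probability of success at any blocklength, and that the capacity is $\max_{\mP_{X\mid S}}I(X;Y\mid S)$. A short proof of both statements is given here. First, a NS-assisted scheme with $M$ messages is summarized by an input distribution and a test that a freshly drawn input passes with probability exactly $1/M$. Placing this test inside a NS box proves the finite-blocklength statement. Next, placing the same test in the decoder of a random code gives a classical scheme of the same asymptotic rate, for a receiver that knows $S$. This reduces the capacity to a textbook formula, with no entropic converse for NS schemes. Finally, since neither construction refers to the channel, the capacity region of a $2$-user broadcast channel with NS assistance between the transmitter and one user follows directly from a classical result of Kramer and Shamai.
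\end{abstract}

\section{Introduction}
A shared resource is \emph{non-signaling} (NS) if the parties holding it cannot communicate through it alone. Shared randomness and quantum entanglement are examples. When such a resource accompanies a noisy channel, two questions arise. How much does the capacity grow? And can the answer be explained by a classical coding problem that is already understood?

In some settings there is no growth. This was shown for a point to point channel without state by Matthews \cite{Matthews}, and again by Barman and Fawzi \cite{BF}, who round a NS scheme to a classical code. Fawzi and Ferm\'e \cite{FF} showed it for a deterministic broadcast channel (BC). On the other hand, large gains are known for certain wireless networks \cite{YJDoF}. Yao and Jafar \cite{YJ} explained the gain for a channel with state through what they call \emph{virtual signaling of CSIT}. Let $\mN$ be a channel whose state is known non-causally to the transmitter, and let $\bar\mN$ be the same channel with the state also revealed to the receiver. Their main result has two parts. The NS-assisted optimal probabilities of success over $\mN$ and $\bar\mN$ are equal \cite[Thm.~1]{YJ}, and the NS-assisted capacity of each is the classical capacity of $\bar\mN$ \cite[Thm.~2]{YJ}.

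The two parts have separate proofs in \cite{YJ}. The first averages a scheme over cyclic shifts of the message and then substitutes the state, checking the NS conditions and the probability of success after each step. The second adapts the meta-converse \cite{PPV,Matthews}: a Fano-type inequality for NS schemes is derived from data processing for relative entropy, averaged over the states, and single-letterized using the classical capacity of $\bar\mN$. The extension to the BC \cite[Thm.~3]{YJ} needs a further converse, with auxiliary random variables and the Csisz\'ar sum identity. Among later works, \cite{YJcausal} gives another achievability proof, which uses types and also covers causal CSIT, while taking its converse from \cite{YJ}. Reference \cite{YJBC} solves the fully NS-assisted BC, and \cite{DK} proves a data processing inequality for NS schemes without state.

This work derives both parts from one identity, \eqref{eq:key} below. The identity says that a certain explicit box is non-signaling, which gives Theorem~\ref{thm:virtual}. It also gives the probability that a wrong codeword is accepted in a certain random code, so that a union bound gives Theorem~\ref{thm:capacity}. The equalities between NS-assisted and classical capacities are thus obtained without any information measure. The same two constructions give the BC result (Theorem~\ref{thm:BC}), and its separate converse is no longer needed. To evaluate the classical capacities we use the same two classical theorems as \cite{YJ}. The one needed for Theorem~\ref{thm:capacity} is reproved in Appendix~\ref{app:classical}.

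All three theorems are due to \cite{YJ}, as is the idea of feeding the transmitter's copy of the state into the receiver's side of the box. The tools are also known. Without state, the identity and the box are those of Matthews' linear program \cite{Matthews} (see also \cite{CLMW}), and boxes of this form are called \emph{authentication solutions} in \cite{YJcausal,YJBC}. Drawing a codebook from the input distribution of a NS scheme is the rounding of \cite{BF}. Testing each codeword separately goes back to Shannon \cite{Shannon}, and a related decoder is used to round NS schemes for quantum channels in \cite{OB}. Our contribution is to observe that these tools apply entry by entry to the box, for each state, and that they then replace the NS converses for all three theorems.

\section{Preliminaries}
\subsection{Notation}
All alphabets are finite and logarithms are to base $2$. We write $[M]=\{1,\dots,M\}$ and $A^n=(A_1,\dots,A_n)$. The indicator function is $\mathbb{I}(\cdot)$. Square brackets in the argument of a box group the inputs of one party.

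\subsection{Non-signaling correlations}
A bipartite \emph{box} is a conditional distribution $\mZ(b_1,b_2\mid a_1,a_2)$, where party $i$ has input $a_i$ and output $b_i$. It is NS if $\sum_{b_2}\mZ$ does not depend on $a_2$ and $\sum_{b_1}\mZ$ does not depend on $a_1$. The second party will always be a receiver, and its marginal is written $\mZ_{\tR}(b_2\mid a_2)$.

\section{Problem Formulation I: Channel with State}
A channel with state is a pair $\mN=(\mN_{Y\mid XS},\mP_S)$. The transmitter observes $S\sim\mP_S$ and an independent message $W$, uniform on $[M]$. The channel $\bar\mN$ has the same input and state, and its output is $(Y,S_{\tR})$ with $S_{\tR}=S$.

\subsection{Coding schemes}
A \emph{NS scheme} for $\bar\mN$ with $M$ messages is a NS box $\mZ(x,\hat w\mid[w,s],[y,s_{\tR}])$, where $w,\hat w\in[M]$. The transmitter sends the output $x$ over the channel, and the receiver declares $\hat w$. The scheme is \emph{classical} if it has the form
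\[
\sum_q\mP_Q(q)\,\mE(x\mid w,s,q)\,\mD(\hat w\mid y,s_{\tR},q)
\]
for an encoder $\mE$, a decoder $\mD$ and shared randomness $Q$. Every box of this form is NS. The schemes for $\mN$ are the schemes for $\bar\mN$ that do not depend on $s_{\tR}$.

Define the \emph{diagonal} of a scheme as
\begin{equation}\label{eq:diag}
\Delta_{\mZ}(x,y,s)\triangleq\frac1M\sum_{w}\mZ(x,w\mid[w,s],[y,s]).
\end{equation}
The probability of success is then
\begin{equation}\label{eq:eta}
\eta(\mZ)\triangleq\Pr(\hat W=W)=\sum_{s,x,y}\mP_S(s)\,\mN_{Y\mid XS}(y\mid x,s)\,\Delta_{\mZ}(x,y,s).
\end{equation}
Its maxima over NS and classical schemes for $\mN$ with $M$ messages are denoted by $\eta^{\NS}(M,\mN)$ and $\eta^{\Cl}(M,\mN)$, and likewise for $\bar\mN$.

\subsection{Classical and NS-assisted capacity}
Let $\mN^{\otimes n}$ denote $n$ memoryless uses of $\mN$ with i.i.d.\ states. It is itself a channel with state $S^n$, so the CSIT is non-causal, and revealing its state gives $\bar\mN^{\otimes n}$. A rate $R$ is achievable if there are schemes $\mZ_n$ for $\mN^{\otimes n}$ with $M_n$ messages such that $\eta(\mZ_n)\to1$ and $\lim_n\frac1n\log M_n\ge R$. The suprema of the rates achievable by NS and classical schemes are $C^{\NS}(\mN)$ and $C^{\Cl}(\mN)$. When both ends know the state, the classical capacity is \cite[Sec.~7.4.1]{NIT}
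\begin{equation}\label{eq:classical}
C^{\Cl}(\bar\mN)=\max_{\mP_{X\mid S}}I(X;Y\mid S).
\end{equation}

\subsection{Results: Success probability and capacity}
\begin{theorem}[Virtual signaling of CSIT {\cite[Thm.~1]{YJ}}]\label{thm:virtual}
For every channel with state $\mN$ and every $M\ge1$,
\[
\eta^{\NS}(M,\mN)=\eta^{\NS}(M,\bar\mN).
\]
\end{theorem}
\noindent Applied to $\mN^{\otimes n}$, this covers every blocklength. The proof is in Appendix~\ref{app:virtual}, and its idea is as follows. We factor the diagonal as $\mP(x\mid s)T(x,y,s)$, where $\mP$ is the input distribution of the scheme, and read $T$ as the probability that $x$ passes a test. The new box draws $x$ from $\mP$ and runs the test. It outputs the true message on a pass, and a uniformly chosen wrong message otherwise. A pass has probability exactly $1/M$ for every $(y,s)$, so the receiver's marginal is uniform and nothing is signaled.

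\begin{theorem}[NS-assisted capacity {\cite[Thm.~2]{YJ}}]\label{thm:capacity}
For every channel with state $\mN$,
\[
C^{\NS}(\mN)=C^{\NS}(\bar\mN)=C^{\Cl}(\bar\mN)=\max_{\mP_{X\mid S}}I(X;Y\mid S).
\]
\end{theorem}
\noindent The proof is in Appendix~\ref{app:capacity}. The point is that a receiver who knows $s$ can run the test itself, on each of $K$ codewords drawn from $\mP$. A wrong codeword passes with probability $1/M$. Hence a classical code with $K\approx M/n$ messages is almost as reliable as the NS scheme.

\begin{remark}
The test $T$ is that of the meta-converse \cite{PPV}, and it appears in \cite[App.~D]{YJ}. There, its passing probability is averaged over $y$ and inserted into a relative entropy. Here we keep the identity for each $(y,s)$, which is what allows it to serve both theorems.
\end{remark}

\begin{example}[Fading dirt \cite{YJDoF,YJ}]
Over $\mathbb{F}_q$, let $Y=(X+GS,G)$, with $S$ uniform and $G$ uniform and independent of $(X,S)$. Take $\mP$ uniform and $T(x,(\bar y,g),s)=\mathbb{I}(\bar y=x+gs)$. The transmitted input always passes, while a fresh input passes with probability $1/q$. The box therefore conveys one of $q$ messages without error.
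\end{example}

\section{Problem Formulation II: $2$-User Broadcast}
Consider a BC $\mN(y_1,y_2\mid x)$ with independent messages $W_1,W_2$, where $W_i$ is uniform on $[M_i]$ and is desired by User $i$.

\subsection{Coding schemes and capacity regions}
A scheme consists of a box $\mZ_1(x,\hat w_1\mid[w_1,w_2],[y_1,w_2^{\tR}])$ for the transmitter and User 1, and a decoder $\mD_2(\hat w_2\mid y_2)$ for User 2. The input $w_2^{\tR}$ carries $W_2$ as side information. There are three classes.
\begin{itemize}
\item $(\NSa,\SIa)$: $\mZ_1$ is any NS box.
\item $(\NSa)$: $\mZ_1$ is NS and does not depend on $w_2^{\tR}$.
\item $(\Cl,\SIa)$: $\mZ_1=\mE(x\mid w_1,w_2)\,\mD_1(\hat w_1\mid y_1,w_2^{\tR})$.
\end{itemize}
Define $\Delta_{\mZ_1}$ by \eqref{eq:diag}, with $w_1$ as the message and $w_2$ as the state. The probability that both users decode correctly is
\begin{equation}\label{eq:etaBC}
\eta(\mZ_1,\mD_2)=\frac1{M_2}\sum_{w_2,x,y_1,y_2}\mN(y_1,y_2\mid x)\,\mD_2(w_2\mid y_2)\,\Delta_{\mZ_1}(x,y_1,w_2).
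\end{equation}
A pair $(R_1,R_2)$ is achievable in a class if that class contains schemes for $\mN^{\otimes n}$ with $\eta\to1$ and $\lim_n\frac1n\log M_{i,n}\ge R_i$ for $i=1,2$. The capacity region $\mathcal{C}$ of the class is the closure of the set of such pairs.

Kramer and Shamai \cite[Example~2]{KS} showed that $\mathcal{C}^{\Cl,\SIa}(\mN)=\mathcal{R}_{\mathrm{KS}}(\mN)$. In the form given in \cite{YJ}, this is the set of non-negative pairs with
\[
R_1\le I(X;Y_1),\quad R_2\le I(U;Y_2),\quad R_1+R_2\le I(X;Y_1\mid U)+I(U;Y_2)
\]
for some $\mP_{XU}$, where $U\leftrightarrow X\leftrightarrow(Y_1,Y_2)$ is a Markov chain.

\subsection{Results: NS assistance between the transmitter and one user}
\begin{theorem}[NS-1 {\cite[Thm.~3]{YJ}}]\label{thm:BC}
For every $2$-user BC $\mN$,
\[
\mathcal{C}^{\NSa}(\mN)=\mathcal{C}^{\NSa,\SIa}(\mN)=\mathcal{C}^{\Cl,\SIa}(\mN)=\mathcal{R}_{\mathrm{KS}}(\mN).
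\]
\end{theorem}
\noindent The proof is in Appendix~\ref{app:BC}. It needs no new construction, because \eqref{eq:etaBC}, like \eqref{eq:eta}, is a non-negative combination of the entries of the diagonal.

\section{Conclusion}
The diagonal of a NS scheme can be reproduced exactly by a NS box whose receiver does not know the state. At no cost in asymptotic rate, it can also be nearly matched by a classical code whose receiver does know the state. These two facts account for virtual signaling of CSIT and for the capacities above. The results of \cite{YJ} on full NS assistance among three or more parties have not been revisited. It would be interesting to know whether they admit a similar reduction to classical coding.

\appendix
\section{Proof of Theorem \ref{thm:virtual}}\label{app:virtual}
Every scheme for $\mN$ is a scheme for $\bar\mN$. So by \eqref{eq:eta} it suffices, given a NS scheme $\mZ$ for $\bar\mN$, to find a NS scheme $\mZ^*$ for $\mN$ with the same diagonal.

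Let $\mP(x\mid s)\triangleq\frac1M\sum_{w,\hat w}\mZ(x,\hat w\mid[w,s],[y,s])$, which does not depend on $y$ since $\mZ$ is NS. The sum \eqref{eq:diag} is part of this sum, so we can write
\[
\Delta_{\mZ}(x,y,s)=\mP(x\mid s)\,T(x,y,s),\qquad 0\le T\le1.
\]
Summing \eqref{eq:diag} over $x$ gives, for every $(y,s)$,
\begin{equation}\label{eq:key}
\sum_x\mP(x\mid s)\,T(x,y,s)=\frac1M\sum_w\mZ_{\tR}(w\mid[y,s])=\frac1M.
\end{equation}
Now define
\[
\mZ^*(x,\hat w\mid[w,s],y)\triangleq\mP(x\mid s)\times
\begin{cases}
T(x,y,s),&\hat w=w,\\[2pt]
\dfrac{1-T(x,y,s)}{M-1},&\hat w\ne w.
\end{cases}
\]
(If $M=1$, take $T=1$; the second case does not occur.) The sum of $\mZ^*$ over $\hat w$ is $\mP(x\mid s)$. By \eqref{eq:key}, its sum over $x$ is $1/M$ in both cases. Hence $\mZ^*$ is a NS scheme for $\mN$, and its diagonal is $\mP T=\Delta_{\mZ}$. \hfill\qed

\section{Proof of Theorem \ref{thm:capacity}}\label{app:capacity}
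\begin{lemma}\label{lem:code}
Let $\mP(x\mid s)$ be a conditional distribution, and let $0\le T\le1$ satisfy $\sum_x\mP(x\mid s)T(x,y,s)\le\beta$ for all $(y,s)$. For every $K\ge1$ there is a classical scheme $\mZ^\circ$ for $\bar\mN$ with $K$ messages such that, for all $(x,y,s)$,
\[
\Delta_{\mZ^\circ}(x,y,s)\ge\big(1-(K-1)\beta\big)\,\mP(x\mid s)\,T(x,y,s).
\]
\end{lemma}
\begin{proof}
The shared randomness consists of independent codewords $X_k(s)\sim\mP(\cdot\mid s)$, one for each $k\in[K]$ and each state $s$. The encoder outputs $X_w(s)$. The decoder marks each $k$ independently with probability $T(X_k(s_{\tR}),y,s_{\tR})$. It outputs the smallest marked index, or $1$ if there is none.

Fix the inputs $[w,s]$ and $[y,s]$. With probability $\mP(x\mid s)T(x,y,s)$, we have $X_w(s)=x$ and $w$ is marked. The other indices are marked independently of this event, each with probability at most $\beta$. So with conditional probability at least $1-(K-1)\beta$ none of them is marked, and the outputs are $(x,w)$. Averaging over $w$ proves the lemma.
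\end{proof}

Let $\mZ_n$ be a NS scheme for $\bar\mN^{\otimes n}$ with $M_n$ messages. By \eqref{eq:key}, the lemma applies with $\beta=1/M_n$. Taking $K_n=\lceil M_n/n\rceil$ messages gives a classical scheme $\mZ_n^\circ$ with
\begin{equation}\label{eq:round}
\Delta_{\mZ_n^\circ}\ge\Big(1-\frac1n\Big)\Delta_{\mZ_n},\qquad
\log M_n-\log n\le\log K_n\le\log M_n.
\end{equation}
If $\eta(\mZ_n)\to1$, then $\eta(\mZ_n^\circ)\to1$ by \eqref{eq:eta}, at the same limiting rate. Since classical schemes are NS, this shows $C^{\NS}(\bar\mN)=C^{\Cl}(\bar\mN)$. Theorem~\ref{thm:virtual} applied to $\mN^{\otimes n}$ gives $C^{\NS}(\mN)=C^{\NS}(\bar\mN)$, and \eqref{eq:classical} gives the value. \hfill\qed

\section{Proof of Theorem \ref{thm:BC}}\label{app:BC}
The constructions of $\mZ^*$ and $\mZ^\circ$ use only the box, and neither the channel law nor the state distribution. Take a scheme $(\mZ_1,\mD_2)$ of class $(\NSa,\SIa)$ for $\mN^{\otimes n}$. Apply both constructions to $\mZ_1$ with $w_2$ as the state, keeping $M_2$ and $\mD_2$ fixed.

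The scheme $(\mZ_1^*,\mD_2)$ is of class $(\NSa)$, and by \eqref{eq:etaBC} it has the same probability of success. The scheme $(\mZ_1^\circ,\mD_2)$ has $\lceil M_1/n\rceil$ messages for User 1, and by \eqref{eq:etaBC} and \eqref{eq:round} its probability of success is at least $(1-1/n)\,\eta(\mZ_1,\mD_2)$. Fixing the best value of its shared randomness puts it in class $(\Cl,\SIa)$ without lowering this probability.

Thus $\mathcal{C}^{\NSa,\SIa}$ is contained in both $\mathcal{C}^{\NSa}$ and $\mathcal{C}^{\Cl,\SIa}$. The reverse inclusions hold by definition, and $\mathcal{C}^{\Cl,\SIa}=\mathcal{R}_{\mathrm{KS}}$ by \cite{KS}. \hfill\qed

\section{Proof of the Classical Formula \eqref{eq:classical}}\label{app:classical}
This standard argument is included only for completeness. Let $C$ be the maximum in \eqref{eq:classical}.

For achievability we may assume $0<\epsilon<C$. Let $\mP$ attain the maximum, let $\mQ(y\mid s)=\sum_x\mP(x\mid s)\mN_{Y\mid XS}(y\mid x,s)$, and put $\gamma=2^{n(C-\epsilon)}$. The test
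\[
T(x^n,y^n,s^n)=\mathbb{I}\big(\mN_{Y\mid XS}^{\otimes n}(y^n\mid x^n,s^n)\ge\gamma\,\mQ^{\otimes n}(y^n\mid s^n)>0\big)
\]
satisfies $\sum_{x^n}\mP^{\otimes n}T\le1/\gamma$ by Markov's inequality. For i.i.d.\ triples $(S_i,X_i,Y_i)\sim\mP_S\mP\mN_{Y\mid XS}$, the terms $\log\big(\mN_{Y\mid XS}(Y_i\mid X_i,S_i)/\mQ(Y_i\mid S_i)\big)$ have mean $C$, so $\mathbb{E}[T]\to1$ by the law of large numbers. Lemma~\ref{lem:code} with $K=\lceil\gamma/n\rceil$ gives $\eta\ge(1-1/n)\mathbb{E}[T]\to1$ at rate $C-\epsilon$.

For the converse, take a classical scheme for $\bar\mN^{\otimes n}$ and fix the best value of its shared randomness. Fano's inequality and memorylessness give
\[
\eta\log M_n-1\le I(W;Y^n\mid S^n)\le\sum_{i=1}^n\big(H(Y_i\mid S_i)-H(Y_i\mid X_i,S_i)\big)\le nC.
\]
Hence no rate above $C$ is achievable. \hfill\qed

\end{document}
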